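\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\newtheorem{exmp}[defn]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\sC}{\mathsf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\uu}{\mathfrak u}
\newcommand{\xx}{\mathfrak x}
\newcommand{\yy}{\mathfrak y}
\newcommand{\zz}{\mathfrak z}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\QBa}{\mathcal Q^{\mathrm{Ba}}}
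\newcommand{\LOfd}{\mathrm{LO}_{\mathrm{fd}}}
\newcommand{\dLO}{\mathrm{dLO}_{\mathrm{fd}}^{11}}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}

\title{The order types of hammocks for string algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order types of hammocks for string algebras: they are exactly the bounded discrete finite description linear orders, and each of them occurs for a gentle algebra whose quiver has no path of length three. This is the converse to a theorem of Sinha, Kuber, Sengupta and Kale, who expected it to fail. More precisely, for every $h$ we determine the order types that occur when the poset of reachable classes of bands has height at most $h$. We also characterize Schr\"oer's two-dimensional hammock posets of strings.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Suppose $\Lambda$ is a finite dimensional string algebra over an algebraically closed field $\mathcal K$. Hammocks, which go back to Brenner \cite{Bre}, are posets recording how maps between indecomposable modules factor through one another. Schr\"oer \cite{Sch98,Sch00} described them for $\Lambda$ in terms of strings. A string $\xx_0$ and a parity $i\in\{1,-1\}$ determine a bounded discrete linear order $H_l^i(\xx_0)$, and a vertex $v$ determines a subposet $H(v)$ of a product of two such orders. These objects are the main tool in the study of transfinite powers of the radical of the module category \cite{Sch00,SSK}. We determine which linear orders and which posets arise in this way.

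Our order-theoretic notation is that of \cite{Ros}. Thus $\mathbf n,\omega,\omega^*,\zeta,\eta$ are the order types of an $n$-element chain, the natural numbers, the negative integers, the integers and the rationals. The product $L_1\cdot L_2$ is the sum of copies of $L_1$ indexed by $L_2$, and $\Xi(L_1,\dots,L_k)$ is the shuffle, which is recalled in \S~\ref{sec:orders}. The orders obtained from $\mathbf 0$ and $\one$ by finitely many applications of $+$, $(-)\cdot\omega$, $(-)\cdot\omega^*$ and $\Xi$ form the class $\LOfd$ of \emph{finite description} linear orders, first studied by L\"auchli and Leonard \cite{LL}. Those obtained without $\Xi$ are \emph{finitely presented}. An order is \emph{bounded} if it has a minimum and a maximum. It is \emph{discrete} if every non-maximal element has an immediate successor and every non-minimal element has an immediate predecessor. The bounded discrete members of $\LOfd$ form the class $\dLO$.

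Sardar and Kuber \cite{SK} proved that the hammocks $H_l^i(\xx_0)$ for domestic string algebras are exactly the bounded discrete finitely presented orders. For arbitrary string algebras, Sinha, Kuber, Sengupta and Kale proved that $H_l^i(\xx_0)\in\dLO$ \cite[Theorem~11.9]{SKSK}. In the opposite direction they realized the orders $L_0+\Xi(L_1)+L_2\in\dLO$ with $L_0,L_1,L_2$ finitely presented \cite[Proposition~11.12]{SKSK}, and posed the problem of finding the class of all order types of hammocks. They expected it to be smaller than $\dLO$, and proposed in \cite[Question~11.13]{SKSK} the order
\begin{equation}\label{eq:question}
\omega+\Xi\big((\omega+\omega^*)\cdot\omega^*+\omega,\ \omega^*+(\omega+\omega^*)\cdot\omega\big)+\omega^*
\end{equation}
as one that should not occur. Later Srivastava and Kuber \cite{SrK}, building on Rees \cite{Rees} and Heilbrunner \cite{Hei}, reproved \cite[Theorem~11.9]{SKSK} with finite automata. They also explained that every order in $\LOfd$ is given by some automaton. This does not settle the problem, because an arbitrary automaton does not come from an algebra.

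Our main result (Theorem \ref{main}) shows that \emph{every} order in $\dLO$ is a hammock. The algebra can be taken to be gentle with no path of length three in its quiver, and three cannot be replaced by two. The number of vertices can be taken to be linear in the size of a description of the order (Corollary \ref{size}). For the order \eqref{eq:question} we exhibit a gentle algebra with eleven vertices (Example \ref{ex:algebra}).

The theorem also sharpens the direction proved in \cite{SKSK}. The bands reachable from $(\xx_0,i)$ fall into finitely many classes, which form a poset $\QBa_i(\xx_0)$. We filter $\dLO$ by explicit classes $\D_0\subsetneq\D_1\subsetneq\cdots$ and prove that $\D_h$ consists exactly of the hammocks for which this poset has height at most $h$. Finally, Theorem \ref{posets} characterizes the posets $H(v)$.

As in \cite{SrK}, we regard a hammock as the tree of words read by an automaton over $\{0,1\}$. Our computation of its order type (Lemma \ref{structure}) adapts the condensation and the centers of \cite[\S\S~7, 10, 11]{SKSK}, and is close to the method of \cite{Hei}. The converse needs two further ideas. First, a shuffle of arbitrary pieces can be produced by one strongly connected component whose states remember the two pieces bordering the current interval. Second, an infinite bounded discrete order is determined by its gaps. We may therefore subdivide transitions until both letters act injectively, and such an automaton is the quiver of a gentle algebra.

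The filtration is constructed in \S~\ref{sec:orders}. Automata are introduced in \S~\ref{sec:automata} and their order types are computed in \S~\ref{sec:condensation}. We pass from algebras to automata in \S~\ref{sec:strings} and back in \S~\ref{sec:gentle}. The main theorem is proved in \S~\ref{sec:main}, and \S~\ref{sec:posets} treats the posets $H(v)$.

\section{A filtration of the class $\dLO$}\label{sec:orders}
To form $\Xi(L_1,\dots,L_k)$, partition $\eta$ into $k$ dense subsets and replace each point of the $j$-th subset by a copy of $L_j$. Such a partition exists and is unique up to isomorphism \cite[Theorems~7.11, 7.13]{Ros}. Hence permuting or repeating the arguments does not change a shuffle, and the part of a shuffle lying over a non-empty open interval of $\eta$ is isomorphic to the whole. The empty shuffle is $\mathbf 0$.

The \emph{finite condensation} of an order identifies two points when the interval between them is finite. If $L$ is infinite, bounded and discrete, then its first class has type $\omega$, its last class has type $\omega^*$, and the other classes have type $\zeta$. Writing $\mu(L)$ for the ordered set of the other classes, we get
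\begin{equation}\label{eq:mu}
L\cong\omega+\zeta\cdot\mu(L)+\omega^*.
\end{equation}

\begin{rem}\label{absorb}
Let $A$ be bounded and discrete. If $A$ is infinite then $\one+A\cong A\cong A+\one$. Consequently, whether or not $A$ is infinite,
$$(A+\one)\cdot\omega\cong A\cdot\omega\cong\one+A\cdot\omega,\qquad(\one+A)\cdot\omega^*\cong A\cdot\omega^*\cong A\cdot\omega^*+\one.$$
\end{rem}

A \emph{gap} of $L$ is a partition $(X,Y)$ of $L$ into a non-empty initial segment $X$ without a maximum and a non-empty final segment $Y$ without a minimum. Gaps are ordered by inclusion of their first components.

\begin{lem}\label{gaps}
Two infinite bounded discrete orders with isomorphic ordered sets of gaps are isomorphic.
\end{lem}
\begin{proof}
Let $L$ be such an order. By discreteness, the cuts on the two sides of a class of type $\zeta$ are gaps, and no gap lies between them. Conversely, the points between two consecutive gaps form a non-empty union of classes of type $\zeta$. There is only one such class, as otherwise the cut at the right end of a non-final one would be an intermediate gap. Thus $\mu(L)$ is the ordered set of pairs of consecutive gaps, and \eqref{eq:mu} applies.
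\end{proof}

\begin{defn}\label{blocks}
Let $\mathcal E$ be a class of bounded discrete orders. A \emph{block over $\mathcal E$} is an order of one of the following kinds:
\begin{enumerate}
\item $A\cdot\omega+B\cdot\omega^*$, where $A,B\in\mathcal E$;
\item $A_1\cdot\omega+\Xi(Z_1,\dots,Z_k)+B_k\cdot\omega^*$, where $k\geq1$ and $Z_j=B_j\cdot\omega^*+E_j+A_j\cdot\omega$ with $A_j,B_j,E_j\in\mathcal E$.
\end{enumerate}
Let $\D_0$ be the class of non-empty finite orders. Let $\D_{h+1}$ consist of the orders isomorphic to non-empty finite sums of members of $\D_h$ and blocks over $\D_h$. Put $\D:=\bigcup_{h\in\N}\D_h$.
\end{defn}

Blocks are bounded and discrete, so $\D\subseteq\dLO$. By permuting and repeating the $Z_j$, we see that $A_s\cdot\omega+\Xi(Z_1,\dots,Z_k)+B_t\cdot\omega^*$ is a block for all $s,t$, and that in (2) we may assume $k\geq3$.

\begin{prop}\label{exhaust}
Every closed interval $[x,y]$ of a discrete order in $\LOfd$ lies in $\D$. In particular, $\D=\dLO$.
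\end{prop}
\begin{proof}
Call a non-empty discrete order $L$ \emph{good} if
\begin{itemize}
\item[(a)] every closed interval of $L$ lies in $\D$;
\item[(b)] $L$ has a maximum, or a final segment of type $A\cdot\omega$ with $A\in\D$;
\item[(c)] $L$ has a minimum, or an initial segment of type $B\cdot\omega^*$ with $B\in\D$.
\end{itemize}
We make two observations. Suppose $L$ is good, has no maximum, and $x\in L$. After discarding finitely many copies of $A$, the segment in (b) lies above $x$. Its least element has an immediate predecessor, so (a) gives
\begin{equation}\label{eq:tail}
L_{\geq x}\cong E+A\cdot\omega\quad\text{for some }E\in\D.
\end{equation}
There is a dual statement, and in the same way a good order without endpoints has the form $B\cdot\omega^*+E+A\cdot\omega$ with $A,B,E\in\D$. Next, if $L$ satisfies (a) and has a cofinal sequence $x_0<x_1<\cdots$ with all $[x_n,x_{n+1})$ isomorphic, then $L$ satisfies (b), because $[x_0,x_1)$ is a closed interval by discreteness.

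We show that every non-empty discrete $L\in\LOfd$ is good, by induction on a construction of $L$ that does not involve $\mathbf 0$. The order $\one$ is good. In every other case the arguments of the last operation are isomorphic to convex subsets of $L$. They are therefore discrete, and good by induction.

\textbf{Case 1:} $L=L_1+L_2$. Conditions (b) and (c) are inherited. For (a) it suffices to take $x\in L_1$ and $y\in L_2$. By discreteness, $L_1$ has a maximum if and only if $L_2$ has a minimum. If both exist then $[x,y]$ is a sum of two members of $\D$. Otherwise \eqref{eq:tail} and its dual give $[x,y]\cong E+(A\cdot\omega+B\cdot\omega^*)+E'\in\D$.

\textbf{Case 2:} $L=L_1\cdot\omega$. The argument of Case 1 shows that each initial segment $L_1\cdot\mathbf n$ with $n\geq1$ is good, which gives (a) and (c). For (b), apply the second observation to the successive copies of a point of $L_1$. The case $L=L_1\cdot\omega^*$ is dual.

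\textbf{Case 3:} $L=\Xi(L_1,\dots,L_k)$. An endpoint of a copy of $L_j$ would violate discreteness of $L$. Hence $L_j\cong B_j\cdot\omega^*+E_j+A_j\cdot\omega$ with $A_j,B_j,E_j\in\D$. If $x<y$ lie in distinct copies, say of $L_s$ and $L_t$, then for some $E,E'\in\D$,
$$[x,y]\cong E+\big(A_s\cdot\omega+\Xi(L_1,\dots,L_k)+B_t\cdot\omega^*\big)+E'\in\D.$$
This proves (a). For (b), apply the second observation to the copies of a fixed point of $L_1$ in a cofinal sequence of copies of $L_1$. Condition (c) is dual.
\end{proof}

\begin{rem}\label{strict}
The filtration is strict. Call an order \emph{scattered} if $\eta$ does not embed in it. A scattered member of $\D_h$ involves only blocks of the first kind, so by induction its well-ordered subsets have types less than $\omega^{h+1}$. Put $L_0:=\one$ and $L_{h+1}:=L_h\cdot\omega+\omega^*$. Then $L_{h+1}$ is scattered and contains $\omega^{h+1}$, so it lies in $\D_{h+1}\setminus\D_h$.
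\end{rem}

\begin{cor}\label{normal}
The map $M\mapsto\omega+\zeta\cdot M+\omega^*$ is a bijection from the order types in $\LOfd$ to the infinite order types in $\dLO$.
\end{cor}
\begin{proof}
The operation $\zeta\cdot(-)$ commutes with sums over any index order. So the map takes values in $\dLO$, and $\mu$ is a left inverse. It remains to show, by induction on $h$, that $\mu(L)\in\LOfd$ for infinite $L\in\D_h$. For $A\in\D_h$ we have
$$A\cdot\omega\cong\omega+\zeta\cdot N,\qquad A\cdot\omega^*\cong\zeta\cdot N'+\omega^*,\qquad\omega^*+A+\omega\cong\zeta\cdot N''.$$
Here $(N,N',N'')=(\mathbf0,\mathbf0,\one)$ if $A$ is finite. Otherwise $N=(\mu(A)+\one)\cdot\omega$, $N'=(\one+\mu(A))\cdot\omega^*$ and $N''=\one+\mu(A)+\one$. Substituting in Definition \ref{blocks} proves the claim for blocks over $\D_h$. Finally, finite summands do not change $\mu$, and $\mu(L_1+L_2)\cong\mu(L_1)+\one+\mu(L_2)$ for infinite $L_1,L_2$.
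\end{proof}

\section{Admissible automata}\label{sec:automata}
\begin{defn}
An \emph{automaton} $\A$ is a finite set of \emph{states} with two partial self-maps $p\mapsto p0$ and $p\mapsto p1$. We view it as a directed graph whose edges, called \emph{transitions}, are labelled by the letters $0$ and $1$. It is \emph{admissible} if every closed walk of positive length uses both letters, and \emph{reversible} if both partial maps are injective.
\end{defn}

Binary words are read from left to right. For a state $q$, let $T(q)$ be the set of words $w$ for which $qw$ is defined. It is linearly ordered by the \emph{inorder}
$$u0w<u<u1w'\qquad\text{for all words }u,w,w'.$$
Thus $T(q)\cong T(q0)+\one+T(q1)$, where an undefined state contributes $\mathbf 0$. A \emph{branch} of $T(q)$ is an infinite word all of whose finite prefixes lie in $T(q)$. Allowing $w,w'$ to be infinite extends the inorder to branches.

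A strongly connected component of $\A$ is \emph{cyclic} if it contains a closed walk of positive length. Cyclic components are partially ordered by reachability. The \emph{height} $\hgt(P)$ of a finite poset $P$ is the number of elements in a longest chain. We write $\hgt(q)$ for the height of the poset of cyclic components reachable from $q$.

The next result is the analogue for automata of \cite[Proposition~4.5]{SKSK}.

\begin{prop}\label{branches}
If $\A$ is admissible then the ordered set of gaps of $T(q)$ is isomorphic to its ordered set of branches.
\end{prop}
\begin{proof}
A branch $z$ contains each letter infinitely often. Put $X_z:=\{w\in T(q)\mid w<z\}$ and $Y_z:=T(q)\setminus X_z$. The prefixes of $z$ followed in $z$ by $1$ form an infinite increasing sequence cofinal in $X_z$. Dually, those followed by $0$ are coinitial in $Y_z$. So $(X_z,Y_z)$ is a gap. Two distinct branches are separated by their longest common prefix, and hence $z\mapsto(X_z,Y_z)$ is strictly increasing.

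Given a gap $(X,Y)$, call $w$ \emph{split} if it has extensions in both $X$ and $Y$. The empty word is split. If $w\in X$ is split then $w1$ has an extension in $Y$. It also has one in $X$, since otherwise $w=\max X$. So $w1$ is split. Dually, if $w\in Y$ is split then so is $w0$. Iterating gives a branch $z$ with $X_z\subseteq X$ and $Y_z\subseteq Y$, which forces equality.
\end{proof}

\begin{exmp}\label{ex:automaton}
Let $\A_0$ be the following automaton.
$$\begin{array}{c|ccccccccccc}
p&v_1&v_2&v_3&v_4&v_5&v_6&v_7&v_8&v_9&v_{10}&v_{11}\\\hline
p0&-&v_4&v_2&v_1&v_6&v_{10}&v_5&v_9&-&v_{11}&-\\
p1&v_2&v_3&-&v_5&v_8&v_7&-&v_{11}&v_4&-&v_{10}
\end{array}$$
It is admissible and reversible. Its cyclic components are $\{v_1,\dots,v_9\}$ and $\{v_{10},v_{11}\}$, and $\hgt(v_1)=2$.
\end{exmp}

\section{Condensation onto a cyclic component}\label{sec:condensation}
Fix a cyclic component $\sC$ of an admissible automaton. For $p\in\sC$, at least one of $p0,p1$ lies in $\sC$. Call $p$ a \emph{fork} if both do, \emph{right-going} if only $p1$ does, and \emph{left-going} if only $p0$ does. Set
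$$P(p):=\begin{cases}\one&\text{if $p$ is a fork},\\T(p0)+\one&\text{if $p$ is right-going},\\\one+T(p1)&\text{if $p$ is left-going}.\end{cases}$$
The \emph{leftmost walk} from $p$ is the infinite walk in $\sC$ that leaves every fork by the letter $0$. The \emph{rightmost walk} leaves every fork by $1$. Let $p_1,p_2,\dots$ be the right-going states on the leftmost walk and $p'_1,p'_2,\dots$ the left-going states on the rightmost walk, listed with repetitions in the order visited, the starting state included. Both sequences are infinite by admissibility. Put
$$U(p):=P(p_1)+P(p_2)+\cdots,\qquad V(p):=\cdots+P(p'_2)+P(p'_1).$$
For a fork $f$, put $Z(f):=V(f0)+\one+U(f1)$.

\begin{lem}\label{structure}
If $q\in\sC$ and $f_1,\dots,f_k$ $(k\geq0)$ are the forks of $\sC$, then
$$T(q)\cong U(q)+\Xi(Z(f_1),\dots,Z(f_k))+V(q).$$
\end{lem}
\begin{proof}
For $p\in\sC$ let $K(p):=\{w\mid pw\in\sC\}$. This set is closed under prefixes, since a walk that leaves $\sC$ never returns. The words of $T(q)$ whose longest prefix in $K(q)$ is $w$ form a convex set of type $P(qw)$. Hence
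\begin{equation}\label{eq:cond}
T(q)\cong\sum_{w\in K(q)}P(qw).
\end{equation}

Let $z$ be the label of the leftmost walk from $p$, and put $K^-(p):=\{w\in K(p)\mid w<z\}$. If $w\in K^-(p)$ and $u$ is the longest common prefix of $w$ and $z$, then $u1$ is a prefix of $z$. So $pu$ is right-going, $u0\notin K(p)$, and $w=u$. Thus the initial segment $K^-(p)$ consists exactly of the prefixes $w$ of $z$ with $pw$ right-going, ordered by length, and $\sum_{w\in K^-(p)}P(pw)=U(p)$. Dually, the rightmost walk defines a final segment $K^+(p)$ whose sum is $V(p)$.

Let $F:=\{u\in K(q)\mid qu\text{ is a fork}\}$. For $u\in F$ the set
$$I_u:=u0K^+(qu0)\cup\{u\}\cup u1K^-(qu1)$$
is convex in $K(q)$ and contributes $Z(qu)$ to \eqref{eq:cond}. We claim that $K^-(q)$, $K^+(q)$ and the sets $I_u$ partition $K(q)$. A word $u\in F$ lies only in $I_u$. Suppose $qw$ is right-going. If the walk labelled $w$ never leaves a fork by $1$, then $w$ lies only in $K^-(q)$. Otherwise $w$ lies only in $I_u$, where $u\in F$ is the longest word such that $u1$ is a prefix of $w$. The left-going case is dual. Therefore
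$$T(q)\cong U(q)+\sum_{u\in F}Z(qu)+V(q).$$

This finishes the proof if $k=0$. Suppose $k\geq1$. By strong connectivity, for each $j$ every word of $K(q)$ has an extension $u$ with $qu=f_j$. Let $u<u'$ in $F$. If $u$ is a prefix of $u'$ then all extensions of $u'0$ lie between $u$ and $u'$. Otherwise all extensions of $u1$ do. Extensions of $u0$ and $u1$ also show that $F$ has no endpoints. So $F\cong\eta$, and each set $\{u\in F\mid qu=f_j\}$ is dense in $F$.
\end{proof}

\begin{exmp}\label{ex:type}
We apply the lemma to $\A_0$. The component $\{v_{10},v_{11}\}$ has no fork, and $T(v_{10})\cong T(v_{11})\cong W:=\omega+\omega^*$. In the other component the forks are $v_2,v_4,v_5$, the right-going states are $v_1,v_6,v_9$, and the left-going states are $v_3,v_7,v_8$. We have $P(v_6)\cong P(v_8)\cong W$, and $P(p)=\one$ for the remaining states. Following the extreme walks gives
\begin{gather*}
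U(v_1)\cong U(v_3)\cong U(v_8)\cong\omega,\qquad U(v_5)\cong W\cdot\omega,\\
V(v_1)\cong\omega^*,\qquad V(v_4)\cong V(v_6)\cong W\cdot\omega^*.
\end{gather*}
So $Z(v_2)\cong Z(v_5)\cong W\cdot\omega^*+\omega$ and $Z(v_4)\cong\omega^*+W\cdot\omega$. Hence $T(v_1)$ is the order \eqref{eq:question}.
\end{exmp}

\begin{prop}\label{upper}
For every state $q$ of an admissible automaton, $T(q)\in\D_{\hgt(q)}$.
\end{prop}
\begin{proof}
We use induction on the number of states reachable from $q$, counting $q$ itself. Put $h:=\hgt(q)$. If $q$ lies in no cyclic component, use $T(q)\cong T(q0)+\one+T(q1)$.

Suppose $q$ lies in a cyclic component $\sC$. A transition leaving $\sC$ ends at a state of height at most $h-1$ that reaches fewer states than $q$. So $P(p)\in\D_{h-1}$ for all $p\in\sC$. Leftmost and rightmost walks are eventually periodic. Hence
$$U(p)\cong E_p+A_p\cdot\omega,\qquad V(p)\cong B_p\cdot\omega^*+E'_p$$
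with $A_p,B_p,E_p,E'_p\in\D_{h-1}$. We can choose $A_p$ to depend only on the cycle in which the leftmost walk from $p$ ends, and dually for $B_p$. If $\sC$ has no fork, Lemma \ref{structure} now gives $T(q)\in\D_h$.

Otherwise $Z(f)\cong B_{f0}\cdot\omega^*+(E'_{f0}+\one+E_{f1})+A_{f1}\cdot\omega$ for each fork $f$. Choose a walk in $\sC$ that ends at $q$ and leaves some fork by $1$, and let $f$ be the last fork at which it does so. The leftmost walk from $f1$ then passes through $q$, so $A_q=A_{f1}$. Dually $B_q=B_{g0}$ for some fork $g$. By Lemma \ref{structure}, $T(q)$ is the sum of $E_q$, a block of the second kind over $\D_{h-1}$, and $E'_q$.
\end{proof}

\section{From string algebras to automata}\label{sec:strings}
We use the conventions of \cite{BR} and \cite[\S\S~4, 5]{SKSK} for a string algebra $\Lambda=\mathcal K\mathcal Q/\langle\rho\rangle$. Arrows are \emph{direct syllables} and their formal inverses are \emph{inverse syllables}. A \emph{string} is a walk $\alpha_n\cdots\alpha_1$, with first syllable $\alpha_1$, that has no subword of the form $\alpha\alpha^{-1}$ and none in $\rho\cup\rho^{-1}$.

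We fix sign functions $\sigma,\varepsilon$ on the arrows. Distinct arrows with the same source have opposite $\sigma$, distinct arrows with the same target have opposite $\varepsilon$, and $\sigma(\beta)=-\varepsilon(\alpha)$ if $\beta\alpha$ is a non-zero path. Put $\sigma(\alpha^{-1}):=\varepsilon(\alpha)$. Each vertex $v$ carries two mutually inverse strings $1_{(v,\pm1)}$ of length zero. For a syllable $\alpha$ starting at $v$, the product $\alpha1_{(v,j)}$ is defined exactly when $\sigma(\alpha)=-j$.

For a string $\xx$ there is at most one direct and at most one inverse syllable $\alpha$ such that $\alpha\xx$ is a string. So an element $\uu\xx_0$ of
$$H_l(\xx_0):=\{\uu\xx_0\mid\uu\xx_0\text{ is a string}\}$$
is determined by a binary word, obtained by reading $\uu$ from its first syllable and writing $0$ for direct and $1$ for inverse syllables. The hammock order $<_l$ is the inorder on these words. The hammock $H_l^1(\xx_0)$ consists of the elements $\geq_l\xx_0$, and $H_l^{-1}(\xx_0)$ of the elements $\leq_l\xx_0$. Accordingly, the \emph{letter of the parity} $i$ is $1$ if $i=1$ and $0$ if $i=-1$.

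A \emph{band} is a primitive cyclic string all of whose powers are strings, taken up to cyclic permutation. It contains syllables of both kinds. Write $\bb\preceq\bb'$ if $\bb'\uu\bb$ is a string for some $\uu$. Call $\bb$ \emph{reachable} from $(\xx_0,i)$ if $\bb\uu\xx_0\in H_l^i(\xx_0)$ for some $\uu$. The poset associated with the preorder $\preceq$ on these bands is $\QBa_i(\xx_0)$; it is finite by \cite[Proposition~5.6]{SKSK}.

\begin{rem}\label{glue}
If $\zz\yy$ and $\yy\xx$ are strings and $\yy$ has syllables of both kinds, then $\zz\yy\xx$ is a string, because no forbidden subword properly contains $\yy$. In particular, if $\bb'\uu\bb$ is a string then so is $(\bb')^n\uu\bb^n$ for all $n$. So in the definition of $\preceq$ the two bands may be replaced by any positive powers of their cyclic permutations.
\end{rem}

The automaton below is a variant of those in \cite{Rees,SrK}. What we need in addition is the bound on its height.

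\begin{prop}\label{toautomata}
Given $(\xx_0,i)$, there is a state $q$ of an admissible automaton such that $T(q)\cong H_l^i(\xx_0)$ and $\hgt(q)\leq\hgt(\QBa_i(\xx_0))$.
\end{prop}
\begin{proof}
A \emph{run} is a string of positive length whose syllables are all of one kind. There are finitely many runs, as $\Lambda$ is finite dimensional. For a string $\xx$ of positive length, let $\run(\xx)$ be the longest run with $\xx=\run(\xx)\uu$ for some $\uu$. For a syllable $\alpha$, the word $\alpha\xx$ is a string if and only if $\alpha\,\run(\xx)$ is, and then $\run(\alpha\xx)=\run(\alpha\,\run(\xx))$.

Take as states the runs and one more state $q$. Whenever $\rr$ is a run and $\alpha\rr$ is a string, add a transition $\rr\to\run(\alpha\rr)$, labelled $0$ or $1$ according as $\alpha$ is direct or inverse. Add in the same way a transition $q\to\run(\alpha\xx_0)$ if $\alpha\xx_0\in H_l^i(\xx_0)$. Then $T(q)\cong H_l^i(\xx_0)$. The automaton is admissible because runs have bounded length.

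Let $\sC_1,\dots,\sC_h$ be a chain of distinct cyclic components reachable from $q$, in increasing order. Choose $\rr_j\in\sC_j$ and a closed walk of positive length at $\rr_j$. It spells a string $\cc_j$ all of whose powers are strings, so $\cc_j$ is a power of a cyclic permutation of a band $\bb_j$. Since $\cc_j$ has syllables of both kinds, $\run(\cc_j)=\rr_j$. Walks from $q$ to $\rr_j$ and from $\rr_j$ to $\rr_{j+1}$ show that $\bb_j$ is reachable from $(\xx_0,i)$ and that $\bb_j\preceq\bb_{j+1}$.

If $\bb_{j+1}\preceq\bb_j$, then Remark \ref{glue} gives a string $\cc_j\uu\cc_{j+1}$. This yields a walk from $\rr_{j+1}$ to $\rr_j$, contradicting $\sC_j\neq\sC_{j+1}$. So $\QBa_i(\xx_0)$ has a chain with $h$ elements.
\end{proof}

Allowing both transitions out of $q$ gives $T(q)\cong H_l(\xx_0)$. Hence $H_l(\xx_0)\in\dLO$ as well.

\section{From automata to gentle algebras}\label{sec:gentle}
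A string algebra is \emph{gentle} if $\rho$ consists of paths of length two, and each arrow is the first arrow of at most one relation and the last arrow of at most one relation.

\begin{defn}\label{algebra}
Let $\A$ be reversible and admissible. The quiver of the algebra $\Lambda(\A)$ has the states as its vertices, an arrow $a_p\colon p\to p0$ whenever $p0$ is defined, and an arrow $b_p\colon p1\to p$ whenever $p1$ is defined. The relations are all paths of length two consisting of an $a$-arrow and a $b$-arrow, in either order. Put $\sigma(a_p)=\varepsilon(b_p)=-1$ and $\sigma(b_p)=\varepsilon(a_p)=1$.
\end{defn}

\begin{prop}\label{toalgebras}
The algebra $\Lambda(\A)$ is finite dimensional and gentle, and $H_l(1_{(q,1)})\cong T(q)$ for every state $q$. If every transition leaving $q$ carries the letter of $i$, then $H_l(1_{(q,1)})=H_l^i(1_{(q,1)})$ and $\hgt(\QBa_i(1_{(q,1)}))\leq\hgt(q)$.
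\end{prop}
\begin{proof}
By reversibility, each vertex is the source of at most one $a$-arrow and the target of at most one, and likewise for $b$-arrows. This gives the axioms of a gentle algebra and the conditions on the signs. A non-zero path uses only $a$-arrows or only $b$-arrows, so its length is bounded by admissibility.

Call the syllables $a_p$ and $b_p^{-1}$ \emph{positive}. They are the syllables with $\sigma=-1$, and they correspond to the transitions $p\to p0$ and $p\to p1$. Every walk in $\A$ spells a string, since a word in positive syllables contains no forbidden subword. Conversely, in a string a positive syllable can only be followed by a positive one. Indeed, $b_ra_p$ is a relation and $a_r^{-1}b_p^{-1}$ is the inverse of one, while $a_r^{-1}a_p$ and $b_rb_p^{-1}$ are walks only if $r=p$, by reversibility. So $H_l(1_{(q,1)})$ is the set of walks from $q$, and it is ordered as $T(q)$. The equality with $H_l^i(1_{(q,1)})$ under the stated hypothesis is clear.

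It also follows that each reachable band is a closed walk in a cyclic component reachable from $q$. Moreover, $\bb\preceq\bb'$ if and only if the component of $\bb'$ is reachable from that of $\bb$. This gives the bound on the height.
\end{proof}

\begin{exmp}\label{ex:algebra}
The gentle algebra $\Lambda(\A_0)$ has eleven vertices and sixteen arrows. Its maximal non-zero paths are
\begin{align*}
a\text{-arrows:}&\quad v_3\to v_2\to v_4\to v_1,\quad v_7\to v_5\to v_6\to v_{10}\to v_{11},\quad v_8\to v_9;\\
b\text{-arrows:}&\quad v_3\to v_2\to v_1,\quad v_{10}\to v_{11}\to v_8\to v_5\to v_4\to v_9,\quad v_7\to v_6.
\end{align*}
By Example \ref{ex:type}, the hammock $H_l^1(1_{(v_1,1)})$ has order type \eqref{eq:question}. So the answer to \cite[Question~11.13]{SKSK} is affirmative.
\end{exmp}

The next result shows that reversibility imposes no restriction on the order type or on the height.

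\begin{prop}\label{reversible}
Let $q$ be a state of an admissible automaton $\A$ with $n$ states, and let $c\in\{0,1\}$. There are a reversible admissible automaton $\A'$ and a state $o$ of $\A'$ such that:
\begin{enumerate}
\item every state is reachable from $o$, no transition enters $o$, and every transition leaving $o$ has letter $c$;
\item $T(o)\cong T(q)$ and $\hgt(o)=\hgt(q)$;
\item the quiver of $\Lambda(\A')$ has no path of length three.
\end{enumerate}
If $T(q)$ is infinite then $\A'$ can be chosen with at most $8n+6$ states.
\end{prop}
\begin{proof}
If $T(q)$ is finite, take a directed path with $|T(q)|$ states whose labels alternate, starting with $c$. Now suppose $T(q)$ is infinite. Discard the states not reachable from $q$, and add a state $o$ with a transition $o\to q$ labelled $c$. We modify this graph in two steps.

First, let $p\neq o$ have incoming edges $e_1,\dots,e_d$. Replace $p$ by a path $p^1\to\cdots\to p^d$ whose edges are labelled $0$. Let $e_r$ end at $p^r$, and let the edges that left $p$ start at $p^d$. Doing this for every $p$ gives a graph $G$ with at most $2n+2$ vertices and $3n+2$ edges. In $G$ all in-degrees are at most two, and edges with the same source have distinct labels.

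Second, give each edge of $G$ a \emph{terminal letter}, so that edges with the same target have distinct terminal letters. Replace each edge by a path through new states, labelled by the unique word among $01,10,010,101$ that begins with the label of the edge and ends with its terminal letter. The result is a reversible automaton $\A'$ with at most $8n+6$ states, and it satisfies (1). It is admissible because every closed walk of positive length contains one of these paths.

Contracting the added paths gives a bijection from the infinite walks starting at $o$ to those starting at $q$ in $\A$. Two such walks in $\A'$ first diverge at some $p^d$, by the same letters as their images. So the bijection preserves the order of branches. Both $T(o)$ and $T(q)$ are infinite, and they are bounded and discrete by Proposition \ref{upper}. Proposition \ref{branches} and Lemma \ref{gaps} now give $T(o)\cong T(q)$.

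Contraction also matches the closed walks of positive length in the two automata. A closed walk through some $p^r$ passes through $p^d$, which is reachable from all of $p^1,\dots,p^d$. Hence reachability between closed walks is the same in $\A$ and $\A'$. This completes the proof of (2).

A state added in the second step is entered by one letter and left by the other, so it is a source or a sink of the quiver. Every arrow is incident with such a state. So no arrow is the middle arrow of a path of length three.
\end{proof}

\section{Classification of the order types of hammocks}\label{sec:main}
It remains to construct an automaton for each member of $\D_h$. We write $\st A$ for a state with $T(\st A)\cong A$.

\begin{lem}\label{gadget}
Let $L$ be a block as in Definition \ref{blocks}. Suppose an admissible automaton contains states of height at most $h$ that realize its constituents, namely $A,B$ or all the $A_j,B_j,E_j$. By adding new states, and transitions starting at them, one obtains an admissible automaton with a state $\st L$ of height at most $h+1$. Two new states suffice for a block of the first kind, and $12\max\{k,3\}$ suffice for one of the second kind.
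\end{lem}
\begin{proof}
For the first kind, add states $x,y$ with $x0=\st A$, $x1=y$, $y0=x$ and $y1=\st B$. Lemma \ref{structure} and Remark \ref{absorb} give $T(x)\cong(A+\one)\cdot\omega+(\one+B)\cdot\omega^*\cong L$.

For the second kind, assume $k\geq3$ and read indices modulo $k$. Let $\Theta$ be the set of the $3k$ distinct pairs
$$(j,j),\quad(j,j+1),\quad(j+1,j)\qquad(1\leq j\leq k).$$
Define the \emph{pivot} of each of these three pairs to be $j+1$. If $(s,t)\in\Theta$ has pivot $m$, then $(s,m)$ and $(m,t)$ lie in $\Theta$. For each $(s,t)\in\Theta$ add four states with the following transitions, where $m$ is the pivot of $(s,t)$.
$$\begin{array}{c|cccc}
p&x_{s,t}&y_{s,t}&f_{s,t}&z_{s,t}\\\hline
p0&\st{A_s}&f_{s,t}&x_{s,m}&\st{E_m}\\
p1&y_{s,t}&\st{B_t}&z_{s,t}&x_{m,t}
\end{array}$$
Every new closed walk passes through some $x_{s,t}\to y_{s,t}\to f_{s,t}$, and so uses both letters. From $x_{j,j}$ one reaches $x_{j,j+1}$ and $x_{j+1,j}$, and from each of these one reaches $x_{j+1,j+1}$. Hence the new states form a single cyclic component, and their height is at most $h+1$.

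The forks of this component are the $f_{s,t}$. The states $x_{s,t}$ and $z_{s,t}$ are right-going, and the $y_{s,t}$ are left-going. The leftmost walk from $x_{s,t}$ keeps the first index fixed and meets no $z$-state. The rightmost walk keeps the second index fixed. Therefore, by Remark \ref{absorb},
$$U(x_{s,t})\cong(A_s+\one)\cdot\omega\cong A_s\cdot\omega,\qquad V(x_{s,t})\cong(\one+B_t)\cdot\omega^*\cong B_t\cdot\omega^*,$$
and
$$Z(f_{s,t})\cong V(x_{s,m})+\one+(E_m+\one)+U(x_{m,t})\cong B_m\cdot\omega^*+E_m+A_m\cdot\omega=Z_m.$$
Every index occurs as a pivot, and $(1,k)=(k+1,k)\in\Theta$. So Lemma \ref{structure} gives $T(x_{1,k})\cong L$.
\end{proof}

\begin{prop}\label{realize}
Every $L\in\D_h$ is isomorphic to $T(q)$ for a state $q$ of an admissible automaton with $\hgt(q)\leq h$.
\end{prop}
\begin{proof}
Directed paths realize the finite orders with height $0$. Suppose $L_1,L_2$ are realized and at least one of them is infinite. A new state $q$ with $q0=\st{L_1}$ and $q1=\st{L_2}$ realizes $L_1+\one+L_2\cong L_1+L_2$, and its height is the larger of the two heights. The result follows from Lemma \ref{gadget} by induction on $h$.
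\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
For a linear order $L$ and $h\in\N$, the following are equivalent.
\begin{enumerate}
\item There are a string algebra, a string $\xx_0$ and a parity $i$ such that $H_l^i(\xx_0)\cong L$ and $\hgt(\QBa_i(\xx_0))\leq h$.
\item $L\in\D_h$.
\item For each parity $i$ there are a connected gentle algebra, whose quiver has no path of length three, and a string $\xx_0$ of length zero such that $H_l(\xx_0)=H_l^i(\xx_0)\cong L$ and $\hgt(\QBa_i(\xx_0))\leq h$.
\end{enumerate}
Consequently, a linear order is isomorphic to a hammock $H_l^i(\xx_0)$ for a string algebra if and only if it lies in $\dLO$.
\end{thm}
\begin{proof}
Propositions \ref{toautomata} and \ref{upper} give $(1)\Rightarrow(2)$. For $(2)\Rightarrow(3)$, take the state provided by Proposition \ref{realize}, apply Proposition \ref{reversible} with $c$ the letter of $i$, and then apply Proposition \ref{toalgebras} with $\xx_0=1_{(o,1)}$. The implication $(3)\Rightarrow(1)$ is trivial. The last assertion follows from Proposition \ref{exhaust}.
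\end{proof}

\begin{rem}
The algebras in (3) have acyclic quivers, radical cube zero and global dimension at most two. Paths of length two cannot be excluded as well. Without them, each string of positive length has at most one extension by a syllable, so $H_l^i(\xx_0)$ is finite or isomorphic to $\omega+\omega^*$.
\end{rem}

The construction is also economical. A \emph{description} of a non-empty order $M$ is a finite sequence of orders ending with $M$, in which each term is $\one$ or is obtained from earlier terms by one of the operations defining $\LOfd$. Its \emph{size} is the number of terms plus the total number of arguments of shuffles. Whether two descriptions define isomorphic orders can be decided in polynomial time \cite{LM}, so the following parametrization is effective.

\begin{cor}\label{size}
The infinite hammocks for string algebras are exactly the orders $\omega+\zeta\cdot M+\omega^*$ with $M\in\LOfd$, and $M$ is unique up to isomorphism. If $M$ has a description of size $n$, then this order is a hammock for a gentle algebra with $O(n)$ vertices and no path of length three.
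\end{cor}
\begin{proof}
The first assertion combines Theorem \ref{main} and Corollary \ref{normal}. For the second, we enlarge one automaton step by step. For each term $M_t$ it will contain states realizing orders $A_t,B_t,E_t$ with $\zeta\cdot M_t\cong B_t\cdot\omega^*+E_t+A_t\cdot\omega$.
\begin{itemize}
\item If $M_t=\one$, take $A_t=B_t=E_t=\one$.
\item If $M_t=M_r+M_s$, take $B_t=B_r$, $A_t=A_s$ and $E_t=E_r+(A_r\cdot\omega+B_s\cdot\omega^*)+E_s$.
\item If $M_t=M_r\cdot\omega$, take $B_t=B_r$ and $A_t=E_t=E_r+(A_r\cdot\omega+B_r\cdot\omega^*)$. The case $M_r\cdot\omega^*$ is dual.
\item If $M_t=\Xi(M_{r_1},\dots,M_{r_k})$, put $r:=r_1$ and consider the block
$$X:=A_r\cdot\omega+\Xi(\zeta\cdot M_{r_1},\dots,\zeta\cdot M_{r_k})+B_r\cdot\omega^*.$$
Cutting $\zeta\cdot M_t$ inside a $\zeta$-indexed sequence of copies of $\zeta\cdot M_r$, unbounded in both directions, gives $\zeta\cdot M_t\cong(E_r+X)\cdot\zeta$. Take $A_t=B_t=E_t=E_r+X$.
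\end{itemize}
If $A,B,E$ belong to the last term, the required order is $(\one\cdot\omega+B\cdot\omega^*)+E+(A\cdot\omega+\one\cdot\omega^*)$. Every binary sum used here has an infinite summand, and so costs one state. By Lemma \ref{gadget} the total number of states is $O(n)$. Now apply Propositions \ref{reversible} and \ref{toalgebras}.
\end{proof}

\section{Two-dimensional hammocks}\label{sec:posets}
For a vertex $v$, put $H_l(v):=H_l(1_{(v,1)})$ and $H_r(v):=\{\yy\mid\yy^{-1}\in H_l(1_{(v,-1)})\}$. Order the latter by $\yy<_r\yy'$ if $\yy^{-1}<_l(\yy')^{-1}$. The hammock poset at $v$ is
$$H(v):=\{(\xx,\yy)\in H_l(v)\times H_r(v)\mid\xx\yy\text{ is a string}\}$$
with the componentwise order. The description of $H(v)$ as a product with finitely many corners removed is due to Schr\"oer \cite{Sch98}; see also \cite[\S~2]{SSK}. We show that the two factors and the corners can be prescribed freely, provided that one point separates the upper left corners from the lower right ones.

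\begin{defn}\label{notched}
Let $L,R$ be linear orders and $(l_0,r_0)\in L\times R$. Let $F^-\subseteq L_{<l_0}\times R_{>r_0}$ and $F^+\subseteq L_{>l_0}\times R_{<r_0}$ be finite sets. The poset
$$(L\times R)\setminus\Big(\bigcup_{(l,r)\in F^-}L_{\leq l}\times R_{\geq r}\ \cup\bigcup_{(l,r)\in F^+}L_{\geq l}\times R_{\leq r}\Big)$$
is called a \emph{notched product} of $L$ and $R$.
\end{defn}

\begin{lem}\label{marked}
Let $L\in\dLO$ and $l_0\in L$, and let $S\subseteq L\setminus\{l_0\}$ be finite. There are a reversible admissible automaton, a state $v$ that no transition enters, and an isomorphism $T(v)\cong L$ with the following property. For $l\in S$ with $l<l_0$, the set $L_{\leq l}$ corresponds to the words with prefix $0^d$ for some $d\geq1$. For $l\in S$ with $l>l_0$, the set $L_{\geq l}$ corresponds to the words with prefix $1^d$ for some $d\geq1$.
\end{lem}
\begin{proof}
Enlarge $S$ to contain the immediate neighbours of $l_0$. Let $l_1>\dots>l_m$ be its elements below $l_0$. Then $L_{<l_0}=I_m+\dots+I_1$, where $I_d$ is a closed interval with maximum $l_d$. Propositions \ref{exhaust}, \ref{realize} and \ref{reversible} give disjoint reversible admissible automata with states $o_d$ such that $T(o_d)\cong I_d$, no transition enters $o_d$, and $o_d0$ is undefined.

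Add a state $v$ and transitions $v\to o_1\to\dots\to o_m$ labelled $0$. The words with prefix $0^d$ read from $v$ then form $I_m+\dots+I_d=L_{\leq l_d}$. Treat $L_{>l_0}$ dually. The new transitions preserve reversibility and create no closed walks.
\end{proof}

\begin{thm}\label{posets}
A poset is isomorphic to $H(v)$ for a vertex $v$ of a string algebra if and only if it is isomorphic to a notched product of two orders in $\dLO$.
\end{thm}
\begin{proof}
Given $v$, put $L:=H_l(v)$ and $R:=H_r(v)$, and let $l_0,r_0$ be their elements of length zero. Both orders lie in $\dLO$. Let $\xx\in L$ and $\yy\in R$. The first syllables of $\xx$ and $\yy^{-1}$, if they exist, have opposite $\sigma$, so no cancellation occurs in $\xx\yy$. Hence $\xx\yy$ fails to be a string exactly when $\xx=\uu\pp$ and $\yy=\pp'\uu'$, where $\pp,\pp'$ have positive length and $\pp\pp'\in\rho\cup\rho^{-1}$.

There are finitely many such pairs $(\pp,\pp')$. If $\pp\pp'$ is direct, the corresponding strings $\xx$ form the initial segment $H_l(\pp)$ of $L$, which has a maximum below $l_0$. The corresponding strings $\yy$ form a final segment of $R$ with a minimum above $r_0$. This gives an element of $F^-$. Dually, an inverse $\pp\pp'$ gives an element of $F^+$. So $H(v)$ is a notched product.

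Conversely, take data as in Definition \ref{notched} with $L,R\in\dLO$. Apply Lemma \ref{marked} to $(L,l_0)$ and to $(R,r_0)$, marking the coordinates of the elements of $F^-\cup F^+$, to obtain automata $\A_L$ and $\A_R$. Glue the quivers of $\Lambda(\A_L)$ and $\Lambda(\A_R)$ at their distinguished vertices $v$, and keep their relations. Denote the arrows coming from $\A_R$ with primes, and reverse all their signs.

The only possible arrows starting at $v$ are $a_v,a'_v$, and the only possible arrows ending there are $b_v,b'_v$. Among the paths through $v$, the paths $a_vb_v$ and $a'_vb'_v$ are relations, whereas $a_vb'_v$ and $a'_vb_v$ are not. So the glued algebra is gentle and the signs satisfy the required conditions. A non-zero path not contained in one half consists of $b$-arrows of one half followed by $a$-arrows of the other. Hence the algebra is finite dimensional. Since walks from $v$ in $\A_L$ and $\A_R$ never return to $v$, the proof of Proposition \ref{toalgebras} gives $H_l(v)\cong L$ and $H_r(v)\cong R$. The strings of $H_l(v)$ use only unprimed arrows, and those of $H_r(v)$ only primed ones.

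Let $(l,r)\in F^-$. By Lemma \ref{marked}, $L_{\leq l}$ is the set of strings $\uu\pp$ for a path $\pp$ of $a$-arrows starting at $v$. Likewise $R_{\geq r}$ is the set of strings $\pp'\uu'$ for a path $\pp'$ of $b'$-arrows ending at $v$. Add the relation $\pp\pp'$. Similarly, for $(l,r)\in F^+$ the sets $L_{\geq l}$ and $R_{\leq r}$ are determined by inverse runs $\pp$ and $\pp'$, and we add the relation $(\pp\pp')^{-1}$.

The quotient is a string algebra with the same sign functions. Each new relation contains both primed and unprimed arrows, so $H_l(v)$ and $H_r(v)$ do not change. For the same reason, a new relation or its inverse can occur in $\xx\yy$ only as $\pp\pp'$, with $\pp$ in $\xx$ and $\pp'$ in $\yy$. Thus exactly the prescribed corners are removed from $L\times R$.
\end{proof}

\begin{rem}
Schr\"oer also considers larger hammocks that have additional points coming from band modules; see \cite{Sch98,SSK}. Theorem \ref{posets} concerns only the string points, and we do not determine the possible positions of the band points.
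\end{rem}

\end{document}
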